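# A quantized atom count from images of topological edge states

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a wall bounding an atomic quantum Hall insulator is removed, the edge states carry atoms into the empty region. This motion has been proposed as a way to see the chirality and velocity of the edge modes. Here we prove that the same density images contain the Chern number $\nu$ itself. In a thin window along the edge, the difference between two fillings accumulates $\nu(\mu_2-\mu_1)t/2\pi\hbar$ atoms in a time $t$. For smoothly rounded Fermi steps, the error is of order $\ln t$. The wall may be infinitely high, the bulk bands dispersive, and the edge rough or soft. Disorder may even close the bulk gap, provided that the states near the Fermi level remain localized. For ground states with a bounded local density of states, four snapshots determine $\nu$ with probability tending to one.

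---

The Hall conductance of a two-dimensional insulator is fixed by an integer $\nu$, the Chern number. The same integer governs the boundary: raising the Fermi level from $\mu_1$ to $\mu_2$ increases the edge current by $\nu(\mu_2-\mu_1)/2\pi\hbar$ [1]. This correspondence is a theorem in a spectral gap [2]. It also holds in a mobility gap, with a time-averaged definition of the edge current [3]. These theorems concern currents in stationary states, whereas cold-atom experiments most readily measure densities after a quench.

Goldman *et al.* [4] proposed to shape a Fermi gas with repulsive walls, remove the walls, and watch the edge states enter the vacant region. Their simulations showed that the chirality and angular velocity can be read from the images. They also identified two obstacles: dispersive bulk states flood the vacant region, and a soft confinement slows and blurs the signal. Their remedies were a flat band, a subtraction of images taken at opposite fluxes, or a carefully tuned partial lowering of the walls.

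Later proposals use local quenches, engineered interfaces or injection from a reservoir [5], and chiral edge motion has now been observed [6]. What is read from this motion is a direction and a non-universal velocity. Quantized signals are known for other protocols: the bulk drift under a force [7], the circular dichroism of the edge [8], and pumping in fully localized anomalous Floquet insulators [9]. The closest rigorous dynamical result known to us is that of Porta and Singh [10], who derive the quantized edge conductance for weak, slowly varying perturbations of a clean edge.

Here we show that wall removal, which is neither weak nor slow, obeys a quantized law. The law involves only atom numbers, needs no flat band, and holds for individual disorder realizations, with a finite-time error bound. All results are analytical and are proved in the Appendices.

We consider non-interacting fermions on the sites $r=(x,y)\in\mathbb Z^2$, with $\hbar=1$. The sample occupies $y\ge0$, and the wall initially expels the atoms from $x\ge0$. Four single-particle Hamiltonians enter:

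- $H$ describes the infinite bulk.
- $h_0$ and $h$ describe the sample before and after the release.
- $h_{\rm in}$ describes the medium inside the wall.

They may be random, and $\mathbb E$ denotes the average. We fix a bounded open energy interval $\Delta$ and make four assumptions, with non-random constants.

**(i) Short range.** All matrix elements are bounded by $C_0e^{-\kappa|r-r'|}$.

**(ii) Edge and wall.** The Hamiltonian $h$ does not couple $y\ge0$ to the auxiliary sites $y<0$. The spectrum of $h_{\rm in}$ lies above $\Delta$. For all $d\ge0$,
$$
\|(h-H)1_{y\ge d}\|,\quad \|(h_0-h)1_{x\le -d}\|,\quad \|(h_0-h_{\rm in})1_{x\ge d}\|\ \le\ C_0e^{-\kappa d}. \tag{1}
$$
An infinitely high wall is represented by cutting bonds and giving the excluded sites an energy above $\Delta$.

**(iii) Insulating bulk.** Let $M(r,r')=\sup_g|\langle r|g(H)|r'\rangle|$, where $g$ runs over Borel functions with $|g|\le1$ that are constant on each side of $\Delta$. Then
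$$
\mathbb E\,M(r,r')\le C_0e^{-|r-r'|/\xi}. \tag{2}
$$
This is the standard condition for a mobility gap [3,11]. It is automatic if $\Delta$ lies inside a spectral gap of $H$.

**(iv) No special wall position.** One of the following holds.

- The distribution of $h$ is invariant under translations along the edge, up to a gauge transformation. This includes clean edges.
- The wall position is drawn uniformly among $A\ge t$ consecutive columns, independently of $h$, where $t$ is the observation time. The origin of $x$ then moves with the wall, and $\mathbb E$ includes this draw.

These assumptions cover the Hofstadter model at any flux $\Phi$, with Fermi levels in a gap.

Let $P_\lambda=1_{H\le\lambda}$, $R=1_{x\ge0}$ and $\Lambda=1_{y\ge w}$. The Chern number is
$$
\nu(\lambda)=2\pi i\,\mathrm{Tr}\,P_\lambda\big[[R,P_\lambda],[\Lambda,P_\lambda]\big],\qquad \lambda\in\Delta. \tag{3}
$$
Under (i) and (iii), it is almost surely an integer and does not depend on where the two steps are placed. It takes a single value $\nu$ on $\Delta$ if no eigenvalue in $\Delta$ is infinitely degenerate [3,12]. We assume this whenever we write $\nu$ without an argument.

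The cloud is prepared at two fillings, with one-body density matrices $f_1(h_0)$ and $f_2(h_0)$, and the wall is removed at $t=0$. With $F=f_2-f_1$ and $U=e^{-ith}$, the difference between the two density images is
$$
\delta\rho(r,t)=\langle r|U F(h_0)U^\dagger|r\rangle . \tag{4}
$$
For two Fermi steps, sharp or rounded, $\int F=\mu_2-\mu_1$.

We count atoms in a thin window $S=\{-b\le x<b,\ 0\le y<w\}$, or in its initially empty half $S_+=S\cap\{x\ge0\}$. Here $b=\lceil vt\rceil$, and $v$ is the light-cone velocity of Eq. (A1). The two signals are
$$
\mathcal S_1=\sum_{r\in S}\big[\delta\rho(r,t)-\delta\rho(r,0)\big],\qquad
\mathcal S_2=\sum_{r\in S_+}\big[\delta\rho(r,t;\Phi)-\delta\rho(r,t;-\Phi)\big]. \tag{5}
$$
The first uses a single flux. The second uses the opposite-flux subtraction of Ref. [4], where reversing the flux means complex conjugating $h$ and $h_0$.

# Results

## I. A quantized atom count

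Write $F(E)=\int\hat F(k)e^{ikE}dk$. We measure the smoothness of $F$ on the energy scale $1/\ell$ by
$$
\|F\|_\ell=\int|\hat F(k)|\,(1+|k|/\ell)^9\,dk . \tag{6}
$$

**Theorem.** *Assume (i)–(iv). Let $F$ be smooth and supported in $\Delta$, at distance at least $4\delta$ from its ends. There are constants $C,C_1$, depending only on $C_0,\kappa,\xi,\Delta,\delta$, such that for all $t\ge2$, $1\le\ell\le t$ and integer $w\ge C_1\ln t$,*
$$
\mathbb E\,\Big|\,\mathcal S_j-\frac{t}{2\pi}\int F(\lambda)\,\nu(\lambda)\,d\lambda\,\Big|\ \le\ C\,\|F\|_\ell\,w\,\ell ,\qquad j=1,2. \tag{7}
$$

For fixed $F$, take $\ell=1$ and $w=\lceil C_1\ln t\rceil$. Restoring $\hbar$,
$$
\boxed{\ \mathcal S_j=\nu\,\frac{(\mu_2-\mu_1)\,t}{2\pi\hbar}+O(\ln t)\ } \tag{8}
$$

A smooth $F$ arises, for example, when ground-state images are averaged over smoothly distributed shot-to-shot fluctuations of the Fermi level inside $\Delta$. The $\mu_j$ are then the mean Fermi levels. Sharp Fermi levels and thermal states are treated in Sec. V.

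If $F\ge0$, each of the two terms in $\mathcal S_2$ is non-negative. For $\nu>0$, the count in the initially empty window is therefore at least the quantized value, up to the same error, without any flux reversal.

## II. Dispersive bulk bands

Subtracting two fillings does not remove the bulk background by itself. The difference also contains the edge states that ran along the wall, and these fall into the bulk bands when the wall is removed. Of order $t$ such atoms can reach the corner within a time $t$, as many as make up the signal.

Unitarity prevents them from collecting near the edge. Walls at well-separated positions release nearly orthogonal states. About $t$ wall positions share the $O(wt)$ sites within reach in the strip $0\le y<w$, so a typical wall places only $O(w)$ atoms there. No property of the band dispersion enters this argument.

Appendix B turns this into a bound on the whole image. With $L=1-R$,
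$$
\mathbb E\sum_{x\in\mathbb Z,\ 0\le y<w}\Big|\delta\rho(r,t)-\langle r|UF(h)LU^\dagger|r\rangle\Big|\le C\|F\|_\ell\,w\ell . \tag{9}
$$
The second term does not involve $h_0$. Hard, Gaussian and rough walls thus give the same edge image, up to $O(w)$ atoms. Such an insensitivity was observed numerically in Ref. [4].

The window must be thin, as the following example shows. Take decoupled chains along $y$, with dispersion $-2\cos k$, and $\Delta=(3,9)$, so that $\nu=0$. Let the wall raise the columns $x>0$ by $12$ and give the column $x=0$ the dispersion $6-2\sin k$. For a nonzero $F\ge0$ supported in $(4,6)$, only this column contributes to $\delta\rho$. After the release it carries, far from the edge, the current
$$
I=\int\frac{dk}{2\pi}\,F(6-2\sin k)\,2\sin k>0 .
$$
A window of width $w\ge 2vt$ then gives $\mathcal S_1=-It+O(1)$, although the insulator is trivial.

## III. Flat topological bands

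With a flat band, one filling suffices. Suppose that the lowest band of $H$ is exactly flat at energy $E_0$ and has Chern number $\nu$, as in Ref. [13]. Condition (iii) then holds for an interval $\Delta$ that starts below all the spectra and ends in the first gap.

We may take $f_1=0$ and cut $f_2$ off below the spectra. Since $\nu(\lambda)$ jumps from $0$ to $\nu$ at $E_0$, the Theorem gives, for the unsubtracted images,
$$
\mathcal S_j=\nu\,(\mu-E_0)\,t/2\pi+O(\ln t). \tag{10}
$$

## IV. Disorder and smooth confinements

Disorder enters only through (iii), so $\Delta$ may be filled with localized bulk states. The absolute value in Eq. (7) stands inside the average. By Markov's inequality, an individual sample obeys Eq. (8) with error $O(p^{-1}\ln t)$, with probability at least $1-p$.

Assumption (ii) allows any confining profile whose tail decays exponentially into the bulk. A soft edge changes the edge velocity and may add counter-propagating modes. In Eq. (7) this affects the constants, and hence the required width and time, but not the growth rate of the count. Finite samples and curved edges are treated in Appendix E.

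## V. Ground states, finite temperature and single snapshots

Take $w=\lceil C_1\ln t\rceil$ and fix $\mu_1<\mu_2$ in $\Delta$. The following statements are proved in Appendix E.

**Ground states.** Suppose that $\mathbb E\langle r|1_I(h)|r\rangle\le C|I|$ for all sites of the sample and all intervals $I$ near $\mu_1$ and $\mu_2$. This holds for independent on-site disorder with a bounded probability density [14]. It also holds for a clean edge whose branches cross $\mu_1$ and $\mu_2$ with nonzero velocity, inside a spectral gap. For sharp Fermi steps,
$$
\mathbb E\,\big|\mathcal S_j-\nu(\mu_2-\mu_1)t/2\pi\big|\le C\sqrt t\,\ln^2t . \tag{11}
$$

**Snapshots.** In the same setting, replace the four mean densities in Eq. (5) by four single-shot images of the same sample. The integer nearest to $2\pi\mathcal S_j/[(\mu_2-\mu_1)t]$ equals $\nu$, except with probability at most $Ct^{-1/2}\ln^2t$.

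**Finite temperature.** Let $\mu_1,\mu_2$ lie at distance at least $\varepsilon$ from the ends of $\Delta$. For Fermi–Dirac distributions at temperature $T\le\varepsilon$,
$$
\mathbb E\,\big|\mathcal S_j-\nu(\mu_2-\mu_1)t/2\pi\big|\le C_T\,w+C\,wt\,e^{-\varepsilon/2T}. \tag{12}
$$

# Conclusions

Wall removal measures the value of the Chern number as well as its sign. Counting atoms in a thin window at two fillings removes the need for a flat band, a tuned wall height or a sharp confinement, and a single flux suffices. The resulting law remains valid in a mobility gap.

The result has limits. The fermions do not interact, so fractional states are not covered. The wall must cross the edge transversally, which excludes the tangential "bat" geometry of Ref. [4]. The difference $\mu_2-\mu_1$ must be calibrated, for instance by a known potential offset relative to a distant part of the cloud. Finally, the constants are not optimized, and we have not determined how large a particular experiment must be.

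# Appendix A: Locality estimates

The positive constants $C,c$ may change from line to line. We write $Y=1_{0\le y<w}$ for the strip, $\hat x$ for the position operator, and $\|\cdot\|_1,\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Inside operator products, $F$ stands for $F(h)$ unless stated otherwise.

**Light cone.** Let the sets $X,X'$ be at distance $d$, and put $\varphi=\min\{\mathrm{dist}(\cdot,X'),d\}$. By (i), conjugation with $e^{\kappa\varphi/2}$ changes each Hamiltonian by an operator of norm at most $\kappa v/2$, for some constant $v$. Hence
$$
\|1_Xe^{ish}1_{X'}\|\le e^{-\kappa(d-v|s|)/2}, \tag{A1}
$$
and likewise for $H$, $h_0$ and $h_{\rm in}$.

Let $(h_a,h_b,z)$ be one of $(h,H,y)$, $(h_0,h,-x)$ or $(h_0,h_{\rm in},x)$. Apply Duhamel's formula and split space at $z=d/2$. Equations (1) and (A1) give
$$
\|(e^{ish_a}-e^{ish_b})1_{z\ge d}\|\le C|s|e^{-cd}\qquad\text{for } d\ge4v|s|. \tag{A2}
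$$

**Freezing the extended states.** Write $\Delta=(E_-,E_+)$. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[E_-+2\delta,E_+-2\delta]$ and supported in $(E_-+\delta,E_+-\delta)$. Put $n=\lfloor\delta w/(16ev)\rfloor$.

Let $\theta'$ be the convolution of $\chi$ with $n$ copies of the uniform probability density on $[-\delta/n,\delta/n]$, a standard construction [15]. Its primitive $\theta$ is non-decreasing and constant on each side of $\Delta$. We normalize it so that $\theta(E)=E$ near the support of $F$. The convolution multiplies $\hat\chi(k)$ by $[\sin(\delta k/n)/(\delta k/n)]^n$, so
$$
|\widehat{\theta'}(k)|\le|\hat\chi(k)|\ \text{ for all }k,\qquad |\widehat{\theta'}(k)|\le e^{-n}|\hat\chi(k)|\ \text{ for }|k|\ge w/16v. \tag{A3}
$$

Define
$$
\tilde h=\theta(h),\qquad \tilde H=\theta(H),\qquad V_s=e^{-is\tilde h},\qquad V^B_s=e^{-is\tilde H}.
$$
Then $F(\tilde h)=F(h)$ and $UF=V_tF$. Every bounded function $g(\tilde H)$ has matrix elements bounded by $\|g\|_\infty M(r,r')$.

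The $m$-fold commutators of $e^{ikh}$ with the position operators are bounded by $C_m|k|(1+|k|)^{m-1}$. By (A3), those of $\tilde h$ are bounded uniformly in $w$. Therefore $\|[\hat x,V_s]\|\le C|s|$ and
$$
|\tilde h(r,r')|\le\frac{C_m}{(1+|r-r'|)^m},\qquad |V_s(r,r')|\le \frac{C_m(1+|s|)^m}{(1+|r-r'|)^m}. \tag{A4}
$$
The same bounds hold for $\tilde H$ and $V^B_s$.

The traces in Appendix C involve products of such rapidly decaying operators. Each product is confined vertically by $Y$ or by a commutator with $\Lambda$. It is confined horizontally by a commutator with $R$ or by the presence of both $L$ and $R$. Its matrix elements are thus absolutely summable, which justifies the cyclic permutations used there.

**Lemma 1.** *If $y\ge w/2$ or $y'\ge w/2$, then*
$$
|(\tilde h-\tilde H)(r,r')|\le Ce^{-cw},\qquad \mathbb E\,|(V_s-V^B_s)(r,r')|\le C|s|e^{-cw}.
$$

*Proof.* We have
$$
\tilde h-\tilde H=\int\widehat{\theta'}(k)\,\frac{e^{ikh}-e^{ikH}}{ik}\,dk .
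$$
Use (A2) for $|k|\le w/16v$ and (A3) for the remaining $k$. This gives $\|(\tilde h-\tilde H)1_{y\ge w/4}\|\le Ce^{-cw}$, and hence the first claim.

For $y\ge w/2$, Duhamel's formula gives
$$
\|(V_s-V^B_s)|r\rangle\|\le|s|\sum_{r''}M(r'',r)\,\|(\tilde h-\tilde H)|r''\rangle\| .
$$
If $y''\ge w/4$, the last factor is at most $Ce^{-cw}$. Otherwise $|r''-r|\ge w/4$, and Eq. (2) supplies this factor on average. Taking adjoints exchanges $r$ and $r'$. ∎

# Appendix B: Atoms released from the wall

Let $W=1+i\hat x/\ell$, and define the wall contribution
$$
D=F(h_0)-F(h)L .
$$

**Lemma 2.** *Each operator $D'\in\{D,\,D^\dagger,\,[R,F]\}$ satisfies $\|WD'W\|\le C\|F\|_\ell$.*

*Proof.* Since $F(h_{\rm in})=0$, we can write $D=\int\hat F(k)D_k\,dk$ with
$$
D_k=e^{ikh_0}-e^{ikh}L-e^{ikh_{\rm in}}R .
$$
Let $d\ge d_0=1+4v|k|$. By (A2), $\|D_k1_{|x|\ge d}\|\le Ce^{-cd}$. On the other side,
$$
1_{x\le-d}D_k=1_{x\le-d}(e^{ikh_0}-e^{ikh})+1_{x\le-d}(e^{ikh}-e^{ikh_{\rm in}})R ,
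$$
which is at most $Ce^{-cd}$ in norm by (A2) and (A1). The region $x\ge d$ is treated in the same way.

Now split $WD_kW$ into the block $|x|,|x'|<d_0$ and the remaining pairs of columns. The block has norm at most $3(1+d_0/\ell)^2$. The other pairs contribute at most
$$
C\sum_{x,x'}(1+|x|)(1+|x'|)e^{-c\max(|x|,|x'|)}\le C .
$$
Hence $\|WD_kW\|\le C(1+|k|/\ell)^2$, and integrating over $k$ proves the claim for $D$. The claim for $D^\dagger$ follows because $|W^\dagger|=|W|$. The same argument applies to $[R,e^{ikh}]$, using (A1) alone. ∎

The averaging in the next lemma is a form of the mass-transport principle [16].

**Lemma 3.** *For $B,B'\in\{1,U,U^\dagger,V_t,V_t^\dagger\}$ and $D'$ as in Lemma 2,*
$$
\mathbb E\|YBW^{-1}\|_2^2\le Cw\ell,\qquad \mathbb E\|YBD'B'Y\|_1\le C\|F\|_\ell\,w\ell . \tag{B1}
$$

*Proof.* Let $W_a=1+i(\hat x-a)/\ell$ correspond to a wall at position $a$, and let $Z=1+i\hat x/A$ with $A\ge t\ge\ell$. Then
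$$
\frac1A\sum_{a=0}^{A-1}|W_a|^{-2}\le\frac{C\ell}{A}\,|Z|^{-2}.
$$
Indeed, for $|x|\le2A$ the sum is at most $C\ell$, and for $|x|>2A$ each term is at most $4\ell^2/x^2$.

Since $\|[\hat x,B]\|\le Ct$, we have $\|ZBZ^{-1}\|\le C$. Therefore
$$
\frac1A\sum_a\|YBW_a^{-1}\|_2^2\le\frac{C\ell}A\,\|YZ^{-1}\|_2^2\,\|ZBZ^{-1}\|^2\le Cw\ell .
$$
This is the first bound under the second option in (iv). Under the first option, $\mathbb E\|YBW_a^{-1}\|_2^2$ does not depend on $a$, so the bound holds at $a=0$.

For the second bound, write
$$
YBD'B'Y=(YBW^{-1})(WD'W)(W^{-1}B'Y)
$$
and use Lemma 2 with the Cauchy–Schwarz inequality. ∎

Taking $B=U$, $D'=D$ and $B'=U^\dagger$ proves Eq. (9).

# Appendix C: From the images to a bulk quantity

We write $a\simeq a'$ when $\mathbb E|a-a'|\le C\|F\|_\ell w\ell$. No function of $h$ couples $y<0$ to $y\ge0$, so $[Y,g(h)]=-[\Lambda,g(h)]$.

**Step 1: both signals reduce to one trace.** Define
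$$
\mathcal Q=\mathrm{Tr}\big(Y[R,UF]U^\dagger\big).
$$
By (A1) and $b\ge vt$, the operators $(Y-1_S)[R,U]$ and $(YR-1_{S_+})U^{\pm1}L$ have trace norm at most $Cw$. We may therefore extend the windows to infinite length.

For $\mathcal S_1$, insert $F(h_0)=LF+D^\dagger$ and use $ULU^\dagger-L=[R,U]U^\dagger$. By Lemma 3,
$$
\mathcal S_1\simeq\mathrm{Tr}\big(Y[R,U]FU^\dagger\big)=\mathcal Q-\mathrm{Tr}\big(YU[R,F]U^\dagger\big)\simeq\mathcal Q .
$$

For $\mathcal S_2$, complex conjugation gives $\delta\rho(r,t;-\Phi)=\delta\rho(r,-t;\Phi)$. Insert $F(h_0)=FL+D$ in the first term of $\mathcal S_2$ and $F(h_0)=LF+D^\dagger$ in the second. By Lemma 3,
$$
\mathcal S_2\simeq\mathrm{Tr}(YR\,UF\,LU^\dagger)-\mathrm{Tr}(L\,UF\,YRU^\dagger)=\mathcal Q+\mathrm{Tr}\big(L[Y,UF]RU^\dagger\big). \tag{C1}
$$

The last trace is bounded by $\sum|(UF)(r,r')|$, summed over the pairs that straddle both lines $x=-\frac12$ and $y=w-\frac12$. There are $O(d^4)$ such pairs of length at most $d$, and each has an end with $y\ge w$. Take the geometric mean of Lemma 1 and of (A4) with $m=16$, and use Eq. (2) for $V^B_s$. For these pairs,
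$$
\mathbb E|V_s(r,r')|\le Ce^{-|r-r'|/\xi}+C(1+|s|)^9e^{-cw}(1+|r-r'|)^{-8}.
$$
Since $UF=\int\hat F(k)V_{t-k}\,dk$, the expected modulus of that trace is at most $C\|F\|_\ell(1+t^9e^{-cw})$. For $C_1$ large, $\mathcal S_2\simeq\mathcal Q$.

**Step 2: moving the trace away from the edge.** For an operator $O$, put $O(s)=e^{is\tilde h}Oe^{-is\tilde h}$, and let $J=i[\tilde h,R]$. From $UF=V_tF$ we get
$$
\mathcal Q=\mathrm{Tr}\big(Y[R,V_t]V_t^\dagger F\big)+\mathrm{Tr}\big(YV_t[R,F]U^\dagger\big).
$$
The second term is $\simeq0$ by Lemma 3. Also,
$$
[R,V_t]V_t^\dagger=R-R(-t)=\int_0^tJ(-s)\,ds .
$$
Setting $\gamma(s,k)=\mathrm{Tr}\big(Y(s)Je^{ik\tilde h}\big)$, we obtain
$$
\mathcal Q\simeq\int_0^tds\int dk\,\hat F(k)\,\gamma(s,k).
$$

Following Elgart, Graf and Schenker [3], we subtract a trace that vanishes identically. A commutator with $R$ has zero diagonal, so
$$
0=\mathrm{Tr}\big(Y[e^{ik\tilde h},R]\big)=\mathrm{Tr}\big(Y(R(k)-R)e^{ik\tilde h}\big)=k\int_0^1\gamma(-\alpha k,k)\,d\alpha .
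$$
Define
$$
\Gamma(s,k)=\gamma(s,k)-\gamma(0,k)=\mathrm{Tr}\big((\Lambda-\Lambda(s))Je^{ik\tilde h}\big).
$$
Then
$$
\mathcal Q\simeq\int_0^tds\int dk\,\hat F(k)\int_0^1d\alpha\,\big[\Gamma(s,k)-\Gamma(-\alpha k,k)\big]. \tag{C2}
$$

**Step 3: replacing the sample by the bulk.** Let $\Gamma_B$ be defined like $\Gamma$, with $\tilde H$ in place of $\tilde h$. In the site basis,
$$
\Gamma(s,k)=i\sum_{r_1,r_2,r_3}(\Lambda_2-\Lambda_1)(R_3-R_2)\,\Pi,\qquad \Pi=V_s(r_1,r_2)\,\tilde h(r_2,r_3)\,V_{-s-k}(r_3,r_1),
$$
where $\Lambda_i$ and $R_i$ are the values at $r_i$. Let $\Pi_B$ be the corresponding bulk product, and put $\tau=1+|s|+|k|$.

Every contributing triangle has a vertex with $y\ge w$. We claim that $\mathbb E|\Pi-\Pi_B|\le C\tau e^{-cw}$.

- If all three vertices have $y\ge w/2$, apply Lemma 1 to each factor.
- Otherwise, one side joins $y\ge w$ to $y<w/2$. Its factor in $\Pi_B$ is exponentially small on average by Eq. (2). Its factor in $\Pi$ is then small by Lemma 1. The other factors are bounded.

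For a triangle of diameter $d$, Eq. (A4) also gives $|\Pi|+|\Pi_B|\le C\tau^{16}(1+d)^{-16}$. The geometric mean of the two bounds is at most $C\tau^9e^{-cw}(1+d)^{-8}$.

Contributing triangles straddle both lines, so only $O(d^6)$ of them have diameter at most $d$. The sum converges, and
$$
\mathbb E|\Gamma(s,k)-\Gamma_B(s,k)|\le C\tau^9e^{-cw}.
$$
Replacing $\Gamma$ by $\Gamma_B$ in (C2) therefore costs at most $C\|F\|_\ell\,t^{10}e^{-cw}$. This is at most $C\|F\|_\ell$ when $C_1$ is large. Call the resulting expression $\mathcal Q_B$. We have shown that $\mathcal S_j\simeq\mathcal Q_B$.

# Appendix D: Evaluation of the bulk quantity

Here $O(s)$, $J$ and $F$ are formed with $\tilde H$. The use of time-averaged step functions goes back to Ref. [3].

Let $K_\Lambda$ be a weak limit point of $\frac1u\int_0^u(\Lambda-\Lambda(s))\,ds$ as $u\to\infty$, and define $K_R$ in the same way. Then $\Lambda-K_\Lambda$ and $R-K_R$ commute with $\tilde H$. In particular,
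$$
\Lambda-\Lambda(s)=K_\Lambda-K_\Lambda(s),\qquad J=i[\tilde H,K_R]. \tag{D1}
$$

We first show that, for every bounded function $g$,
$$
\|K_\Lambda\,g(\tilde H)K_R\|_1\le\|g\|_\infty\,\Xi, \tag{D2}
$$
where
$$
\Xi=\sum_{r_1,\dots,r_4}|\Lambda_1-\Lambda_2|\,M(r_1,r_2)M(r_2,r_3)M(r_3,r_4)\,|R_3-R_4| .
$$
Write $\Lambda-\Lambda(s)=V^B_{-s}[V^B_s,\Lambda]$, and similarly for $R$. The trace norm is at most the sum of the moduli of the matrix elements, which gives (D2) for finite averaging times. The bound survives the two weak limits, taken one after the other, by lower semicontinuity of the trace norm. Adjoints give the same bound for the reverse order.

Since $M\le1$, Hölder's inequality and Eq. (2) bound the mean of each term of $\Xi$ by $Ce^{-d/3\xi}$, where $d$ is the length of the path $r_1\cdots r_4$. Every contributing path crosses both lines, so $\mathbb E\,\Xi\le C$. Equation (D2) justifies the cyclic permutations and the exchanges of traces and integrals below.

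By (D1),
$$
\Gamma_B(s,k)-\Gamma_B(-\alpha k,k)=\mathrm{Tr}\Big(K_\Lambda\big[J(\alpha k)-J(-s)\big]e^{ik\tilde H}\Big).
$$
The two terms can be integrated exactly:
$$
\int_0^tJ(-s)\,ds=K_R-K_R(-t),\qquad \int_0^1J(\alpha k)\,e^{ik\tilde H}d\alpha=\frac{[e^{ik\tilde H},K_R]}{k}.
$$
Let $G(E)=\int\hat F(k)\,(e^{ikE}-1)/(ik)\,dk$, so that $G'=F$. We find
$$
\mathcal Q_B=it\,\mathrm{Tr}\big(K_\Lambda[G(\tilde H),K_R]\big)-\mathrm{Tr}\big(K_\Lambda(K_R-K_R(-t))F\big). \tag{D3}
$$
The last term is at most $2\|F\|_\infty\Xi$ in modulus, uniformly in $t$.

In the first term, $G(\tilde H)=\text{const}-\int F(\lambda)P_\lambda\,d\lambda$, because $\theta$ is monotone and equals the identity near the support of $F$. That term is therefore
$$
it\int F(\lambda)\,\mathrm{Tr}\big(K_\Lambda[K_R,P_\lambda]\big)\,d\lambda .
$$
Put $P=P_\lambda$ and $P^\perp=1-P$. The blocks of $K_\Lambda$ and $K_R$ that connect $P$ to $P^\perp$ equal those of $\Lambda$ and $R$. Hence
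$$
\begin{aligned}
\mathrm{Tr}\big(K_\Lambda[K_R,P]\big)&=\mathrm{Tr}(P\Lambda P^\perp RP)-\mathrm{Tr}(P^\perp\Lambda PRP^\perp)\\
&=\mathrm{Tr}(P\Lambda P^\perp RP-PRP^\perp\Lambda P)\\
&=\mathrm{Tr}\,P\big[[R,P],[\Lambda,P]\big]=\frac{\nu(\lambda)}{2\pi i}.
\end{aligned}
$$
The second line uses $\mathrm{Tr}\,O_1O_2=\mathrm{Tr}\,O_2O_1$, valid when both products are trace class [17]. Thus
$$
\mathcal Q_B\simeq\frac t{2\pi}\int F(\lambda)\,\nu(\lambda)\,d\lambda,
$$
which proves the Theorem. ∎

# Appendix E: Filling, temperature and sample geometry

Here $w=\lceil C_1\ln t\rceil$, so that $|S|\le Cwt$.

**Ground states.** Let $F^\sharp$ be the indicator function of $(\mu_1,\mu_2]$. Convolve it with a smooth probability density of width $1/\ell$ to obtain $F$. Then $\int F=\mu_2-\mu_1$. For large $\ell$ we also have $\|F\|_\ell\le C\ln\ell$, because $|\widehat{F^\sharp}(k)|\le C/(1+|k|)$.

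Choose a smooth $f$, supported within $2/\ell$ of $\mu_1$ and $\mu_2$, with $|F^\sharp-F|\le f^2$ and $\|f\|_\ell\le C$. Let $D_f=f(h_0)-f(h)L$. For $B\in\{1,U,U^\dagger\}$, replacing $F^\sharp$ by $F$ changes each count by at most
$$
\|1_SBf(h_0)\|_2^2\le2\|1_Sf(h)\|_2^2+2\|YBD_f\|_2^2 .
$$
The mean of the first term is at most $Cwt/\ell$, by the bound on the local density of states. The mean of the second is at most $Cw\ell$, by Lemmas 2 and 3. Adding the error in Eq. (7) and choosing $\ell=\sqrt t$ gives Eq. (11).

**Snapshots.** Consider a Gaussian fermionic state whose one-body density matrix, restricted to the window, is $n_S$. The atom number in the window has variance $\mathrm{Tr}(n_S-n_S^2)\le|S|/4$. Four snapshots thus add at most $2\sqrt{|S|}$ to the mean absolute error in Eq. (11). Markov's inequality gives the stated failure probability.

**Finite temperature.** The difference of the two Fermi functions satisfies $|F(E)|\le e^{-\mathrm{dist}(E,[\mu_1,\mu_2])/T}$. Multiply $F$ by a smooth cutoff that equals $1$ within $\varepsilon/2$ of $[\mu_1,\mu_2]$ and vanishes beyond $3\varepsilon/4$. This changes each count by at most $|S|e^{-\varepsilon/2T}$, and $\int F$ by at most $2Te^{-\varepsilon/2T}$. Applying the Theorem to the truncated function gives Eq. (12).

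**Finite samples.** Suppose that the actual Hamiltonians satisfy (i) and agree with $h$ and $h_0$ within a distance $C_2t$ of $S$, with $C_2$ large. Write
$$
\delta\rho(r,t)=\int\hat F(k)\,\langle r|Ue^{ikh_0}U^\dagger|r\rangle\,dk .
$$
For $|k|\le t$, the matrix element changes by at most $Ce^{-ct}$, by the argument leading to (A2). The remaining $k$ contribute at most $2\|F\|_\ell\,\ell/t$. Summing over $S$ shows that Eq. (7) is unchanged.

**Curved edges.** Consider an edge $y\ge\varphi(x)$, with $\varphi$ integer-valued, bounded and of bounded slope. The relabelling $(x,y)\to(x,y-\varphi(x))$ straightens it and preserves exponential decay, with constants that depend only on the slope. The Theorem then applies with the second option in (iv). The relabelling changes $\Lambda$ by a function $\zeta$ supported in a horizontal strip. This leaves $\nu$ unchanged, because
$$
\mathrm{Tr}\,P\big[[R,P],[\zeta,P]\big]=\mathrm{Tr}\,\zeta[R,P]=0 .
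$$

# References

[1] B. I. Halperin, Phys. Rev. B **25**, 2185 (1982); M. Büttiker, Phys. Rev. B **38**, 9375 (1988).

[2] H. Schulz-Baldes, J. Kellendonk and T. Richter, J. Phys. A **33**, L27 (2000); P. Elbau and G. M. Graf, Commun. Math. Phys. **229**, 415 (2002).

[3] A. Elgart, G. M. Graf and J. H. Schenker, Commun. Math. Phys. **259**, 185 (2005). In their convention, $\nu=-2\pi\sigma_B$.

[4] N. Goldman, J. Dalibard, A. Dauphin, F. Gerbier, M. Lewenstein, P. Zoller and I. B. Spielman, Proc. Natl. Acad. Sci. USA **110**, 6736 (2013); arXiv:1212.5093.

[5] A. G. Grushin, S. Roy and M. Haque, arXiv:1508.04778; N. Goldman *et al.*, arXiv:1606.00015; B. Wang *et al.*, Phys. Rev. Lett. **132**, 163402 (2024); T. M. P. Lindhard and A. E. B. Nielsen, arXiv:2606.03438.

[6] C. Braun *et al.*, Nat. Phys. **20**, 1306 (2024); R. Yao *et al.*, Nat. Phys. **20**, 1726 (2024); A. Hesse *et al.*, arXiv:2508.20154.

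[7] A. Dauphin and N. Goldman, Phys. Rev. Lett. **111**, 135302 (2013); M. Aidelsburger *et al.*, Nat. Phys. **11**, 162 (2015).

[8] F. N. Ünal, A. Nardin and N. Goldman, arXiv:2407.04639.

[9] P. Titum, E. Berg, M. S. Rudner, G. Refael and N. H. Lindner, Phys. Rev. X **6**, 021013 (2016).

[10] M. Porta and H. P. Singh, arXiv:2411.04023.

[11] M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

[12] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); J. E. Avron, R. Seiler and B. Simon, Commun. Math. Phys. **159**, 399 (1994).

[13] E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010).

[14] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, 2015).

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Chapter 1.

[16] I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Geom. Funct. Anal. **9**, 29 (1999).

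[17] B. Simon, *Trace Ideals and Their Applications* (Cambridge University Press, 1979), Corollary 3.8.
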